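# Sharp rates in the nonlocal-to-local limit for $p$-Lévy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foghem proved that solutions of Dirichlet and Neumann problems for $p$-Lévy operators converge to solutions of the $p$-Laplace equation in the nonlocal energy norm. His proof uses compactness and gives no rate. We prove an explicit error bound for every sufficiently concentrated radial kernel, every $1<p<\infty$ and every bounded Lipschitz domain in dimension $d\ge2$. For the Dirichlet problem we prove a matching lower bound for each such kernel and domain. For the fractional $p$-Laplacian, the exact order of the Dirichlet error in the energy norm is $(1-s)^{\min\{1,1/(p-1)\}}$. In particular, the known rate $\sqrt{1-s}$ for $p=2$ is not sharp.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $1<p<\infty$, and let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz open set. Put
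$$\psi(a)=|a|^{p-2}a,\qquad q=\min(2,p'),\qquad q'=\max(2,p),$$
$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad S_t=\{x\in\mathbb R^d:\delta(x)<t\},\qquad \Omega_t=\{x\in\Omega:\delta(x)>t\}.$$

A *kernel* is a radial function $\nu\ge0$ such that $d\mu=(1\wedge|h|^p)\nu(h)\,dh$ is a probability measure. We always write $h=r\omega$ with $|\omega|=1$. Then $d\mu=dm(r)\,d\sigma(\omega)$, where $\sigma$ is normalized surface measure. Set $K=\int|\omega_1|^p d\sigma$ and
$$D_hv(x)=\frac{v(x+h)-v(x)}{1\wedge r}.$$

The forms and norms of [F2] are
$$\mathcal E_\Omega(a,b)=\iint_{x,\,x+h\in\Omega}\psi(D_ha)D_hb\,dx\,d\mu,\qquad \mathcal E_{cr}(a,b)=\iint_{x\notin\Omega,\ x+h\in\Omega}\psi(D_ha)D_hb\,dx\,d\mu,$$
$$\mathcal E=\mathcal E_\Omega+2\mathcal E_{cr},\qquad \|v\|_\nu^p=\|v\|_{L^p(\Omega)}^p+\mathcal E(v,v),\qquad \|v\|_{\nu,\Omega}^p=\|v\|_{L^p(\Omega)}^p+\mathcal E_\Omega(v,v).$$

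We consider three problems. Solutions and test functions have finite norm.

- **(D)** $w=g$ off $\Omega$, and $\mathcal E(w,\phi)=K\int_\Omega f\phi$ for all $\phi$ vanishing off $\Omega$.
- **(N)** $\int_\Omega w=0$, and $\mathcal E(w,\phi)=K\int_\Omega f\phi$ for all $\phi$ with $\int_\Omega\phi=0$.
- **(N$_\Omega$)** The same as (N), with $\mathcal E_\Omega$ in place of $\mathcal E$.

In the two Neumann cases we may assume $\int_\Omega f=0$, and we put $g=0$. For sufficiently concentrated kernels these problems are well posed, and their solutions minimize the associated convex energies. This follows by the direct method from the Poincaré inequality (4.3) below; see also [F1].

Let $u$ solve $-\Delta_pu=f$ in $\Omega$. In case (D), we require $u=g$ on $\partial\Omega$, and $\bar u$ denotes the extension of $u$ by $g$. In the Neumann cases, $u$ has zero Neumann datum and zero mean, and $\bar u=Eu$ is the Sobolev extension of Section 2.2.

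### 1.2 Previous results

Foghem [F2], improving the $L^p$ convergence of [F1], proved that $w\to\bar u$ in the energy norm for all three problems when $\mu$ concentrates at the origin. The sequel [F3] treats the regional fractional Dirichlet problem. Neither convergence theorem gives a rate.

For the fractional Laplacian ($p=2$), the best energy-norm rate I know is due to Bungert and del Teso [BdT]. For $f\in L^\infty$ they obtain $\sqrt{1-s}$ when $g\in C^{2,\alpha}$, and $\sqrt{(1-s)|\log(1-s)|}$ for a class of $C^{1,\alpha}$ data. Their constants involve the $C^{0,s}$ norm of the nonlocal solution. They note that earlier numerical experiments suggest that $\sqrt{1-s}$ is sharp, and they list $p\ne2$ and general kernels as further problems.

Jarohs, Saldaña and Weth [JSW] obtain order $1-s$ in $L^\infty$ for $p=2$ and $g=0$, under regularity assumptions. For kernels rescaled to a small horizon, rates are known under regularity assumptions on the solutions. See [WFT] for $L^2$ estimates with $p\ge3$, and [A, B] for linear models.

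### 1.3 Results

The error is governed by the quantity
$$\boxed{\ \mathcal R=\mathcal R(\nu)=\int_0^1\Theta(t)^q\,dt,\qquad \Theta(t)=\int_{|h|>t}(1\wedge|h|^p)\,\nu(h)\,dh.\ }$$
The concentration hypothesis of [F2] is equivalent to $\mathcal R(\nu_\varepsilon)\to0$.

Let $O=\mathbb R^d$ in case (D) and $O=\Omega$ in the Neumann cases. Put $\mathcal P=\{(x,h):x,x+h\in O\}$. Besides the norm, we use the usual *natural distance* for $p$-growth problems:
$$\mathcal D(v)=\iint_{\mathcal P}\big(|D_h\bar u|+|D_hv|\big)^{p-2}|D_hv|^2\,dx\,d\mu .$$
For $p=2$ this is the squared energy seminorm.

Dirichlet data are measured by
$$\|g\|_*^p=\sup_{z\in\mathbb R^d}\|g\|^p_{W^{1,p}(B(z,1))}+\sup_{0<t\le1}\frac1t\int_{S_t}|\nabla g|^p .$$
This is finite for all $g\in W^{1,\infty}(\mathbb R^d)$ and all $g\in W^{2,p}(\mathbb R^d)$.

**Theorem 1 (upper bound).** *There are $\mathcal R_0,C>0$, depending only on $d,p,\Omega$, with the following property. Let $\nu$ be any kernel with $\mathcal R\le\mathcal R_0$, and suppose*
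$$\Lambda:=\|f\|_{L^{p'}(\Omega)}^{1/(p-1)}+\|g\|_*<\infty .$$
*Then for each of the three problems*
$$\mathcal D(w-\bar u)\le C\Lambda^p\,\mathcal R .$$
*Consequently,*
$$\|w-\bar u\|_\nu\le C\Lambda\mathcal R^{1/q'}\ \text{ for (D)},\qquad \|w-u\|_{\nu,\Omega}\le C\Lambda\mathcal R^{1/q'}\ \text{ in the Neumann cases}.$$
*For (N), moreover, $\mathcal E_{cr}(w,w)\le C\Lambda^p\int_0^1\Theta$.*

**Theorem 2 (sharpness for every kernel and domain).** *There are $c>0$ and a bounded Lipschitz function $g$, depending only on $d,p,\Omega$, such that the solution of (D) with data $f=0$ and $g$ satisfies*
$$\mathcal D(w-\bar u)\ge c\,\mathcal R$$
*for every kernel with $\mathcal R\le\mathcal R_0$. If $p\ge2$, then also $\|w-\bar u\|_\nu\ge c\,\mathcal R^{1/p}$.*

**Corollary 3 (fractional $p$-Laplacian).** *Let $\nu_s(h)=\frac{ps(1-s)}{|\mathbb S^{d-1}|}|h|^{-d-sp}$. For every $1<p<\infty$ and all $s$ close to $1$, the solutions of (D) satisfy*
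$$\sup_{\Lambda\le1}\|w_s-\bar u\|_{\nu_s}\asymp(1-s)^{\min\{1,\frac1{p-1}\}} .$$
*The same upper bound holds for $\|w_s-u\|_{\nu_s,\Omega}$ in both Neumann cases. These statements persist if the operator is multiplied by $1+O(1-s)$, which covers the normalizations of [F2] and [BdT].*

As another example, let $\nu$ be supported in the unit ball and $\nu_\varepsilon=\varepsilon^{-d-p}\nu(\cdot/\varepsilon)$. Then $\mathcal R(\nu_\varepsilon)=\varepsilon\mathcal R(\nu)$. For $p\ge2$ the worst-case Dirichlet error in the norm therefore has exact order $\varepsilon^{1/p}$.

Section 8 shows that Theorem 1 also implies the convergence theorems of [F2] for rough, kernel-dependent data on our domains, including inhomogeneous Neumann data.

**Scope.** Lower bounds are claimed only for (D). For $p<2$, we prove sharpness in $\mathcal D$ for all kernels, but sharpness in the norm only for fractional kernels. We do not treat $d=1$, or the unbounded and non-Lipschitz variants in [F2].

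**Method.** We estimate the residual of $\bar u$ in the nonlocal equation one jump length at a time. Jumps of length $r$ produce an error concentrated at distance about $r$ from $\partial\Omega$. Different scales are therefore almost orthogonal, and summing them gives $\int\Theta^q$.

We use Savaré's localized translations [S], and quasi-norms and shifted functions [BL, DE]. The quasi-interpolation argument is modelled on a posteriori finite element analysis [DK]. The chaining of small jumps is in the spirit of Ponce [P].

Constants in $\lesssim$ and $\asymp$ depend only on $d,p,\Omega$.

## 2. Preliminaries

### 2.1 Algebraic inequalities

For scalars or vectors $a,t$, let
$$\Phi_a(t)=(|a|+|t|)^{p-2}|t|^2,\qquad V(a)=|a|^{(p-2)/2}a .$$
The function $\Phi_a$ is increasing and convex in $|t|$. For $\lambda\ge0$,
$$\min(\lambda^2,\lambda^p)\Phi_a(t)\le\Phi_a(\lambda t)\le\max(\lambda^2,\lambda^p)\Phi_a(t).\tag{2.1}$$
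We use the standard equivalences (see [DE]; the last follows from the first by integration)
$$\begin{aligned}\Phi_a(t)&\asymp(\psi(a+t)-\psi(a))\cdot t\asymp|\psi(a+t)-\psi(a)|\,|t|\\&\asymp|V(a+t)-V(a)|^2\asymp|a+t|^p-|a|^p-p\psi(a)\cdot t .\end{aligned}\tag{2.2}$$

For $A,B\ge0$ put
$$H(A,B)=A^{1/2}B^{1/2}+A^{1/p'}B^{1/p}.$$
Hölder's inequality gives $\int H(A,B)\le H(\int A,\int B)$, and likewise for sums. Young's inequality gives $H(A,B)\le\epsilon B+C_\epsilon A$ and $H(A,B)\le\epsilon A+C_\epsilon B$. For $0<\eta\le1$,
$$\eta H(A,B)\le H(\eta^qA,B),\qquad H(A,B)\le H(\eta^{-p'}A,\eta B).\tag{2.3}$$

**Lemma 2.1.**

(a) $\Phi_a(t)\lesssim\Phi_b(t)+\Phi_a(b-a)$, and $\Phi_a(b-a)\asymp\Phi_b(b-a)$.

(b) $|\psi(a+b)-\psi(a)|\,|t|\lesssim H(\Phi_a(b),\Phi_a(t))$.

(c) $\int\Phi_{\xi\cdot\omega}(t)\,d\sigma(\omega)\lesssim\Phi_\xi(t)$ for $\xi\in\mathbb R^d$.

(d) On any measure space, if $\int|a|^p\lesssim A$, then $A^{1/p'}(\int|t|^p)^{1/p}\lesssim H(A,\int\Phi_a(t))$.

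*Proof.* (a) If $|a-b|\le|t|$, then $|a|+|t|\asymp|b|+|t|$. Otherwise use monotonicity.

(b) The left side is comparable to $\lambda\Phi_a(b)$, where $\lambda=|t|/|b|$. By (2.1), $\lambda\le Q^{1/2}+Q^{1/p}$ with $Q=\Phi_a(t)/\Phi_a(b)$.

(c) This is clear if $p\ge2$ or $\xi=0$. Otherwise let $e=\xi/|\xi|$. Then $\Phi_{\xi\cdot\omega}(t)\le|e\cdot\omega|^{p-2}\Phi_\xi(t)$, and $|e\cdot\omega|^{p-2}$ is integrable.

(d) If $p\ge2$, then $|t|^p\le\Phi_a(t)$. If $p<2$, distinguishing $|t|\ge|a|$ from $|t|<|a|$ gives
$$|t|^p\lesssim\Phi_a(t)+\Phi_a(t)^{p/2}|a|^{p(1-p/2)}.$$
Integrate and apply Hölder's inequality. ∎

### 2.2 Boundary layers

Estimates stated for scales at most $1$ also hold for scales bounded by any fixed constant. Let $0<t\le r\le1$. In Lipschitz charts one has $|S_t|\lesssim t$ and $|S_t\cap B(x,r)|\lesssim tr^{d-1}$. The one-dimensional Sobolev inequality on vertical segments of length comparable to $r$ gives
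$$\frac1t\int_{S_t}|F|^p\lesssim\frac1r\int_{S_{Cr}}\big(|F|^p+r^p|\nabla F|^p\big).\tag{2.4}$$

Let $E:W^{1,p}(\Omega)\to W^{1,p}(\mathbb R^d)$ be the usual extension operator, built from a partition of unity and vertical reflections across the boundary graphs. These reflections are bi-Lipschitz and preserve $\delta$ up to constants. Hence, for $0\le\alpha\le1$,
$$\int_{S_r}(\delta/r)^\alpha|\nabla EF|^p\lesssim\int_{\Omega\cap S_{Cr}}(\delta/r)^\alpha|\nabla F|^p+r\|F\|^p_{W^{1,p}(\Omega)} .\tag{2.5}$$
Here (2.4) bounds the terms containing derivatives of the partition of unity.

Put $\beta=\min(p,p')\in(1,2]$ and $p_0=\max(1,\frac{dp}{d+p})<p$. Fix $\gamma>0$ such that
$$\gamma p'<\beta-1,\qquad \gamma p_0<p-p_0 .$$
Then for $|h|=r\le1$,
$$\int_{S_{20r}}|D_hF|^p\lesssim\int_{S_{Cr}}(\delta/r)^\gamma|\nabla F|^p .\tag{2.6}$$
To see this, cover $S_{20r}$ by balls $B$ of radius $r$ whose doubles have bounded overlap. The Sobolev–Poincaré and Hölder inequalities give
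$$\int_B|D_hF|^p\lesssim r^d\Big(r^{-d}\int_{2B}|\nabla F|^{p_0}\Big)^{p/p_0}\lesssim\int_{2B}(\delta/r)^\gamma|\nabla F|^p,$$
because $(\delta/r)^{-\gamma p_0/(p-p_0)}$ has bounded mean on $2B$.

## 3. Regularity of the local solution

In Sections 3–6 we assume $\Lambda=1$, which is no loss by homogeneity. The energy estimate gives $\|u\|_{W^{1,p}(\Omega)}\lesssim1$.

**Lemma 3.1.** *We have $\|\bar u\|_*\lesssim1$. Moreover,*
$$\int_{S_t}|D_h\bar u|^p\lesssim t\qquad\text{for all }h\ne0,\ 0<t\le20.\tag{3.1}$$

*Proof.* Work in a chart where $\Omega=\{x_d>G(x')\}$. Let $0\le\chi\le1$ be smooth and compactly supported in the chart. For small $t$, put $A_t=\{0<x_d-G(x')<t\}$. On $\Omega\cap\operatorname{supp}\chi$ define
$$u_t=\begin{cases}u(\cdot+te_d)&\text{in the Neumann cases},\\ \bar u(\cdot-te_d)+\zeta_t\,\big(g-g(\cdot-te_d)\big)&\text{in case (D)},\end{cases}$$
where $\zeta_t=(1-(x_d-G(x'))/t)_+$.

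In case (D) we have $u_t=\zeta_tg+(1-\zeta_t)g(\cdot-te_d)$ on $A_t$. Thus $u_t$ has trace $g$, and
$$\int_{A_t\cap\operatorname{supp}\chi}|\nabla u_t|^p\lesssim\int_{S_{2t}}|\nabla g|^p\lesssim t.\tag{3.2}$$

In all cases $\|u_t-u\|_p\lesssim t$ and $\|\nabla u_t\|_p\lesssim1$ on $\Omega\cap\operatorname{supp}\chi$. The function $\tilde u=u+\chi(u_t-u)$ is a competitor for $J(v)=\frac1p\int_\Omega|\nabla v|^p-\int_\Omega fv$. By convexity,
$$0\le J(\tilde u)-J(u)\le\frac1p\int_\Omega\chi\big(|\nabla u_t|^p-|\nabla u|^p\big)+Ct .\tag{3.3}$$

In the Neumann cases, a change of variables bounds the right side by $-\frac1p\int_{A_t}\chi|\nabla u|^p+Ct$. Hence $\int_{A_t}\chi|\nabla u|^p\lesssim t$.

In case (D), a change of variables on $\Omega\setminus A_t$ and (3.2) bound the right side of (3.3) by $Ct$. The equation for $u$ and (2.2) then give
$$\int_\Omega|V(\nabla\tilde u)-V(\nabla u)|^2\lesssim t.$$
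Since $|V(a)|^2=|a|^p$, another use of (3.2) yields $\int_{A_t\cap\{\chi=1\}}|\nabla u|^p\lesssim t$.

Finitely many charts give $\int_{\Omega\cap S_t}|\nabla u|^p\lesssim t$. Together with the assumption on $g$, or with (2.5), this proves $\|\bar u\|_*\lesssim1$.

For $r\le1$ we have
$$D_h\bar u(x)=\int_0^1\partial_\omega\bar u(x+\tau h)\,d\tau .\tag{3.4}$$
This gives (3.1) when $r\le t\le1$. When $t\le1$ and $r>t$, apply (2.4) at scale $1\wedge r$ to $F=D_h\bar u$. For $1<t\le20$, use the uniformly local $W^{1,p}$ bound. ∎

**Lemma 3.2.** *If $0<4|z|\le t$, then*
$$\int_{\Omega_t}\Phi_{\nabla u(x)}\big(\nabla u(x+z)-\nabla u(x)\big)\,dx\lesssim t\,(|z|/t)^\beta.\tag{3.5}$$
*Moreover, the function*
$$e_r(x)=\int\!\!\int_{-1}^1\Phi_{\partial_\omega u(x)}\big(\partial_\omega u(x+\tau r\omega)-\partial_\omega u(x)\big)\,d\tau\,d\sigma(\omega)$$
*satisfies*
$$\int_{\Omega_t}e_r\lesssim t\,(r/t)^\beta\qquad(t\ge16r).\tag{3.6}$$

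*Proof.* Since $\Omega$ is bounded, it suffices to prove (3.5) for $t\le1$. Choose $\zeta$ with $1_{\Omega_t}\le\zeta\le1_{\Omega_{t/2}}$ and $|\nabla\zeta|\le2/t$. Set
$$y=u(\cdot+z)-u,\qquad\phi=\zeta^{q'}y,\qquad I=\int\zeta^{q'}\Phi_{\nabla u}(\nabla y).$$
Testing the equation with $\phi(\cdot-z)-\phi$ gives
$$\int\big(\psi(\nabla u+\nabla y)-\psi(\nabla u)\big)\cdot\nabla\phi\le|z|\,\|\nabla\phi\|_p .$$
By Lemma 2.1(d), $\|\nabla\phi\|_p\lesssim H(1,I)+|z|/t$. Lemma 2.1(b) and (2.3) therefore give
$$I\lesssim H\Big(I,\int_{\Omega_{t/2}\setminus\Omega_t}\Phi_{\nabla u}(y/t)\Big)+H(|z|^q,I)+|z|^2/t .$$
By (2.1) and Lemma 3.1, the inner integral is at most
$$(|z|/t)^\beta\int_{\Omega_{t/2}\setminus\Omega_t}\big(|\nabla u|+|y|/|z|\big)^p\lesssim t(|z|/t)^\beta.$$
Both $|z|^q$ and $|z|^2/t$ are at most $t(|z|/t)^\beta$. Young's inequality proves (3.5).

For (3.6), let $W_\omega=V(\partial_\omega u)$ and $|\tau|\le1$. Insert an intermediate point $x+z$ and average over $z\in B(0,r)$. This gives
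$$\int_{\Omega_t}|W_\omega(x+\tau r\omega)-W_\omega(x)|^2dx\lesssim r^{-d}\int_{|z|<2r}\int_{\Omega_{t/2}}|W_\omega(x+z)-W_\omega(x)|^2dx\,dz .$$
The shift on the right no longer depends on $\omega$. Integrate in $\omega$ and use (2.2), Lemma 2.1(c) and (3.5). ∎

## 4. Splitting a nonlocal test function

Choose $\ell>0$ with $\Theta(\ell)=\frac12$. Then $\mathcal R\ge\frac14\min(\ell,1)$. For small $\mathcal R_0$ we therefore have
$$\ell\le4\mathcal R,$$
and $\ell$ is as small as we wish.

Fix an aperture $\theta\le\pi/3$ for which $\Omega$ has the uniform cone property. Thus there is $r_*>0$ such that each $x_0\in\overline\Omega$ has an open circular cone $\Gamma$ of half-angle $\theta$ with
$$\big(\Omega\cap B(x_0,r_*)\big)+\big(\Gamma\cap B(0,r_*)\big)\subset\Omega .$$
We write $v_A$ for the mean of $v$ on $A$.

**Lemma 4.1.** *There is $N=N(d,\theta)\ge4$ with the following property. Let $B=B(x_0,\lambda)$ meet $O$, and let $\Gamma$ be a cone of half-angle $\theta$ with $(B\cap O)+(\Gamma\cap B(0,N\lambda))\subset O$. Put $\Sigma=\Gamma\cap\mathbb S^{d-1}$. Then for $0<r\le\lambda\le1$, $v\in L^p(O)$ and $\xi\in\mathbb R^d$,*
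$$\int_{B\cap O}\Phi_\xi\Big(\frac{v-v_{B\cap O}}\lambda\Big)\lesssim\int_\Sigma\int_{x,\,x+r\omega\in NB\cap O}\Phi_\xi(D_{r\omega}v)\,dx\,d\sigma .$$

*Proof.* Since $d\ge2$, the map $(\omega,\omega')\mapsto\omega+\omega'$ on $\Sigma^2$ is a submersion at every pair of distinct directions. The image of $\sigma\otimes\sigma$ therefore dominates a positive multiple of Lebesgue measure on some ball $B(z_0,\rho)$. The multiple and $\rho$ depend only on $d,\theta$.

Let $n=\lceil2\lambda/(\rho r)\rceil$, so that $nr\asymp\lambda$. Put $N=4+4/\rho$ and $B'=B(x_0+nrz_0,\lambda)$. For each $x\in B$ we have $B'\subset x+nrB(z_0,\rho)$. In particular, almost every point of $B'$ lies in $O$. For $x\in B\cap O$, Jensen's inequality gives
$$\Phi_\xi\Big(\frac{v(x)-v_{B'}}\lambda\Big)\lesssim\iint_{\Sigma^2}\Phi_\xi\Big(\frac{v(x+nr\omega+nr\omega')-v(x)}\lambda\Big)d\sigma(\omega)\,d\sigma(\omega').$$

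Join the two points by $n$ steps $r\omega$ followed by $n$ steps $r\omega'$. All vertices lie in $NB\cap O$. The quotient on the right is $2nr/\lambda\asymp1$ times the mean of the $2n$ difference quotients along this chain.

Apply Jensen's inequality and integrate in $x$, translating each term. This proves the estimate with $v_{B'}$ in place of $v_{B\cap O}$. One more application of Jensen's inequality replaces $v_{B'}$ by $v_{B\cap O}$. ∎

Let $\{x_i\}$ be a maximal $\ell/2$-separated subset of $\overline\Omega$, and let $B_i=B(x_i,\ell)$. Choose Lipschitz functions $0\le\chi_i\le1_{B_i}$ with $|\nabla\chi_i|\lesssim1/\ell$ and $\sum\chi_i=1$ on $\Omega$.

Call $i$ *interior* if $\delta(x_i)>9N\ell$, and put $B_i^*=NB_i$ in that case. For the remaining *boundary* indices put $B_i^*=10N^2B_i$. The balls $B_i^*$ have bounded overlap.

Write $\mathcal E_O$ for $\mathcal E$ in case (D) and for $\mathcal E_\Omega$ otherwise. Call $v\in L^p(O)$ *admissible* if $\mathcal E_O(v,v)<\infty$ and if $v=0$ off $\Omega$ in case (D), or $v_\Omega=0$ in the Neumann cases.

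Given an admissible $v$, put $c_i=0$ for boundary indices in case (D), and $c_i=v_{B_i\cap\Omega}$ in all other cases. On $O$ we have $v=v_1+v_2$, where
$$v_1=\sum_ic_i\chi_i,\qquad v_2=\sum_i\chi_i(v-c_i).$$
Here $v_1\in W^{1,p}(\Omega)$, and $v_1\in W^{1,p}_0(\Omega)$ in case (D). Define
$$Z=|\nabla v_1|+|v_2|/\ell\quad\text{on }\Omega,\qquad T=\mathcal D(v)+\ell<\infty .$$

**Lemma 4.2.** *For admissible $v$,*
$$\int_\Omega\Phi_{\nabla u}(Z)\lesssim T,\tag{4.1}$$
$$\Big|\iint_{\mathcal P\cap\{r\le\ell\}}\psi(D_h\bar u)\,D_hv_2\,dx\,d\mu\Big|\lesssim H(\ell,T),\tag{4.2}$$
$$\|v\|_{L^p(\Omega)}+\|v_1\|_{W^{1,p}(\Omega)}\lesssim\|Z\|_p\lesssim\mathcal E_O(v,v)^{1/p}.\tag{4.3}$$

*Proof.* For interior $i$, define $\xi_i$ by $V(\xi_i)=(V(\nabla u))_{B_i^*}$. For boundary $i$, set $\xi_i=0$. Put
$$\alpha_i=\int_{B_i^*}\Phi_{\xi_i}(\nabla\bar u-\xi_i).$$
We claim that $\sum\alpha_i\lesssim\ell$. For the boundary indices this is Lemma 3.1. For interior indices, (2.2) gives
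$$\alpha_i\lesssim\ell^{-d}\int_{|z|<2N\ell}\int_{B_i^*}|V(\nabla u(x+z))-V(\nabla u(x))|^2dx\,dz.$$
Sum over $i$ and apply (3.5) with $t=8N\ell$.

Let $Q_i=\{(x,h)\in\mathcal P:r\le\ell,\ x,x+h\in B_i^*\}$. By (3.4), Jensen's inequality and Lemma 2.1(c),
$$\iint_{Q_i}\Phi_{\xi_i\cdot\omega}(D_h\bar u-\xi_i\cdot\omega)\lesssim\alpha_i.\tag{4.4}$$
Set $U_i=\iint_{Q_i}\Phi_{\xi_i\cdot\omega}(D_hv)$. Lemma 2.1(a) and (4.4) give $\sum U_i\lesssim T$.

Next we show that
$$\int_{B_i\cap O}\Phi_{\xi_i}\big((v-c_i)/\ell\big)\lesssim U_i.\tag{4.5}$$
In each of the following cases, we integrate Lemma 4.1 against $dm(r)$ over $(0,\ell]$, which has mass $\frac12$.

- For interior $i$, use the cone with axis $\xi_i$, or any cone if $\xi_i=0$. On its directions $|\xi_i\cdot\omega|\ge|\xi_i|/2$, so $\Phi_{\xi_i\cdot\omega}\asymp\Phi_{\xi_i}$.
- For boundary $i$ in the Neumann cases, use the cone given by the uniform cone property.
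- For boundary $i$ in case (D), use the ball $10NB_i$ and any cone. Since $v$ vanishes on a fixed fraction of this ball, its mean can be replaced by $0$.

On $\Omega$ we have $\nabla v_1=\sum(c_i-v)\nabla\chi_i$. Hence $Z\lesssim\sum1_{B_i}|v-c_i|/\ell$. By Lemma 2.1(a) and (4.5),
$$\int_\Omega\Phi_{\nabla u}(Z)\lesssim\sum_i(U_i+\alpha_i)\lesssim T,$$
which is (4.1).

The same argument with $\bar u$ and all $\xi_i$ replaced by $0$ gives the second inequality in (4.3). The first is the classical Poincaré inequality for $v_1$. In the Neumann cases we use here that $(v_1)_\Omega=-(v_2)_\Omega$.

For (4.2), put $y_i=\chi_i(v-c_i)$ and $F_i=1_{B_i\cap O}|v-c_i|/\ell$. On $\mathcal P\cap\{r\le\ell\}$, the function $D_hy_i$ vanishes outside $Q_i$ and satisfies
$$|D_hy_i(x)|\lesssim|D_hv(x)|+F_i(x)+F_i(x+h).$$
Lemma 2.1(c) and (4.5) give $\iint_{Q_i}\Phi_{\xi_i\cdot\omega}(D_hy_i)\lesssim U_i$.

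For interior $i$ we have $\int D_hy_i\,dx=0$, and for boundary $i$ we have $\xi_i=0$. The integral in (4.2) therefore equals
$$\sum_i\iint_{Q_i}\big(\psi(D_h\bar u)-\psi(\xi_i\cdot\omega)\big)D_hy_i .$$
By Lemma 2.1(b) and (4.4), its absolute value is $\lesssim\sum H(\alpha_i,U_i)\lesssim H(\ell,T)$. ∎

## 5. The residual estimate

**Proposition 5.1.** *For every admissible $v$, the residual*
$$\operatorname{Res}(v)=K\int_\Omega fv-\mathcal E_O(\bar u,v)$$
*satisfies $|\operatorname{Res}(v)|\lesssim H(\mathcal R,T)$.*

*Proof.* **Step 1: weights that separate scales.** For $\ell\le R\le1$, define
$$\kappa_R=\min\Big(\frac{\delta+\ell}R,\frac R{\delta+\ell}\Big)^\gamma,\qquad T_R=\int_\Omega(\kappa_R+R)\,\Phi_{\nabla u}(Z).$$
Comparable values of $R$ give comparable values of $T_R$.

For $j\ge0$, let
$$t_j=2^{-j},\qquad \eta_j=\frac1{t_j}\int_0^{t_j}\Theta\le1.$$
Put $I_0=(\frac12,\infty)$ and $I_j=(t_j/2,t_j]$ for $j\ge1$. Then $m(I_j)\le\Theta(t_j/2)\le2\eta_j$.

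Hardy's inequality gives $\sum t_j\eta_j^q\lesssim\mathcal R$. Also $\sum_j\kappa_{t_j}\lesssim1$ pointwise, so (4.1) gives $\sum_{t_j>\ell}T_{t_j}\lesssim T$. By (2.3),
$$\sum_{t_j>\ell}\eta_jH(t_j,T_{t_j})\lesssim H(\mathcal R,T).\tag{5.1}$$

**Step 2: estimates near the boundary.** For a sufficiently large constant $C_1$, let
$$Y_R=\int_\Omega\big(\kappa_R1_{S_{C_1R}}+R\big)Z^p .$$
By Lemma 3.1, the integral of $|\nabla u|^p$ against the same weight is $\lesssim R$. Lemma 2.1(d) gives
$$R^{1/p'}Y_R^{1/p}\lesssim H(R,T_R).\tag{5.2}$$

On $S_{C_1R}$ we have $\kappa_R\asymp((\delta+\ell)/R)^\gamma$. Since $\gamma p'/p<1$, summing Lemma 3.1 over dyadic layers gives $\int_{\Omega\cap S_{20R}}|\nabla u|^p\kappa_R^{-p'/p}\lesssim R$. By Hölder's inequality,
$$\int_{\Omega\cap S_{20R}}|\nabla u|^{p-1}Z\lesssim R^{1/p'}Y_R^{1/p}.\tag{5.3}$$

Let $\bar v_1$ be the zero extension of $v_1$ in case (D), and $Ev_1$ otherwise. Put $\bar v=\bar v_1+1_\Omega v_2$. Define $v^r=\bar v_1$ for $r\le\ell$ and $v^r=\bar v$ for $r>\ell$. We claim that
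$$\int_{S_{20R}}|D_hv^r|^p\lesssim Y_R\qquad\text{for }|h|=r\le1,\ R=\max(r,\ell).\tag{5.4}$$

For $r\le\ell$, use (3.4) for $\bar v_1$, then (2.5) with $\alpha=0$ and (4.3). Note that $\kappa_\ell\asymp1$ on $S_{C_1\ell}$.

For $r>\ell$, the contribution of $\bar v_1$ is bounded by (2.6), (2.5) and (4.3). The contribution of $1_\Omega v_2$ is $\lesssim(\ell/R)^p\int_{\Omega\cap S_{21R}}Z^p$, and $(\ell/R)^p\lesssim\kappa_R$ on that set. This proves (5.4). In case (D), the estimate (2.5) is not needed.

**Step 3: one jump length.** Define
$$\varrho(r)=\int\Big[\int_\Omega\psi(\partial_\omega u)\,\partial_\omega v_1\,dx-\int_{x,\,x+h\in O}\psi(D_h\bar u)\,D_hv^r\,dx\Big]d\sigma(\omega).$$
We show that
$$|\varrho(r)|\lesssim H(R,T_R),\qquad R=\min(1,\max(r,\ell)).\tag{5.5}$$

For $r>1$, Hölder's inequality, $\|\bar u\|_*\lesssim1$ and (4.3) give $|\varrho(r)|\lesssim\|Z\|_p\le Y_1^{1/p}$. Now use (5.2).

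Let $r\le1$ and $U=\Omega_{17R}$. Outside $U$, the nonlocal integrand vanishes unless $x\in S_{20R}$. By (3.1) and (5.4), this part contributes at most $CR^{1/p'}Y_R^{1/p}$. On $U$ we use the identities
$$\int_U\psi(D_hu)D_hv_1=\int_0^1\!\!\int_{U+\tau h}\psi\big(D_hu(x-\tau h)\big)\,\partial_\omega v_1(x)\,dx\,d\tau,$$
$$\int_U\psi(D_hu)D_hv_2=\int_{U+h}\psi\big(D_hu(x-h)\big)\frac{v_2(x)}r\,dx-\int_U\psi\big(D_hu(x)\big)\frac{v_2(x)}r\,dx .$$
The second is needed only for $r>\ell$, and then $|v_2|/r\le Z$.

On the right sides, replace each factor $\psi(D_hu(x-\tau h))$, including those with $\tau=0,1$, by $\psi(\partial_\omega u(x))$. Since
$$\Omega_{18R}\subset U+\tau h\subset\Omega_{16R},$$
the resulting terms and the local integral in $\varrho(r)$ cancel on $\Omega_{18R}$. What remains of them is bounded by (5.3).

It remains to bound the replacement error. Let $x\in\Omega_{16R}$ and $0\le\tau\le1$. Lemma 2.1(b), (3.4), Jensen's inequality and Lemma 2.1(c) give
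$$\int\big|\psi(D_hu(x-\tau h))-\psi(\partial_\omega u(x))\big|\,Z(x)\,d\sigma\lesssim H\big(e_r(x),\Phi_{\nabla u(x)}(Z(x))\big).$$
By (2.3), the integral of the right side over $\Omega_{16R}$ is at most
$$H\Big(\int_{\Omega_{16R}}e_r\,\kappa_R^{-p'},\ T_R\Big).$$
By (3.6) and the choice $\gamma p'<\beta-1$,
$$\int_{\Omega_{16R}}e_r\,\kappa_R^{-p'}\lesssim R\sum_{k\ge4}2^{k(1-\beta+\gamma p')}\lesssim R .$$
Together with (5.2), this proves (5.5).

**Step 4: summation.** Differentiating $\int|\xi\cdot\omega|^pd\sigma=K|\xi|^p$ gives $\int\psi(\xi\cdot\omega)\,\omega\,d\sigma=K\psi(\xi)$. Testing the local equation with $v_1$ therefore yields
$$\operatorname{Res}(v)=K\int_\Omega fv_2-\iint_{\mathcal P\cap\{r\le\ell\}}\psi(D_h\bar u)D_hv_2+\int\varrho\,dm .$$

By Lemma 2.1(d) and (4.1), the first term is $\lesssim\ell\|Z\|_p\lesssim\ell H(1,T)\le H(\ell,T)$. The second is bounded by (4.2). By (5.5), the third is
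$$\lesssim H(\ell,T)+\sum_{t_j>\ell}\eta_jH(t_j,T_{t_j}).$$
Now use (5.1) and $\ell\le4\mathcal R$. ∎

## 6. Proof of Theorem 1

Take $v=w-\bar u$ on $O$ and write $\mathcal D=\mathcal D(v)$. We prove that
$$\mathcal D\lesssim H(\mathcal R,\mathcal D+\ell).\tag{6.1}$$
Young's inequality then gives $\mathcal D\lesssim\mathcal R$. By Lemma 2.1(d),
$$\mathcal E_O(v,v)^{1/p}\lesssim H(1,\mathcal D)\lesssim\mathcal R^{1/q'},$$
and (4.3) gives the norm estimates.

**Problems (D) and (N$_\Omega$).** By (2.2) and the equation for $w$,
$$\mathcal D\asymp\mathcal E_O(w,v)-\mathcal E_O(\bar u,v)=\operatorname{Res}(v).$$
So (6.1) follows from Proposition 5.1.

**Problem (N).** Let $\hat u$ be any finite-energy extension of $u$. The function $w$ minimizes $\frac1p\mathcal E(w,w)-K\int fw$. By (2.2),
$$c\,\mathcal D\le\operatorname{Res}(v)+\tfrac2p\big(\mathcal E_{cr}(\hat u,\hat u)-\mathcal E_{cr}(w,w)\big).\tag{6.2}$$
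Taking $\hat u=\bar u$ and dropping the negative term would give only $\mathcal D\lesssim\int_0^1\Theta$. We choose a better extension.

For $y\notin\Omega$, let $\|F\|_y^p=\int_\Omega|F(x)|^p\nu(x-y)\,dx$. With $\bar v$ as in Section 5, put
$$a(y)=\|u-\bar u(y)\|_y,\qquad b(y)=\|w-w(y)\|_y,\qquad k(y)=\|v-\bar v(y)\|_y .$$
Set $\hat u(y)=\bar u(y)$ where $a\le b+k$, and $\hat u(y)=w(y)-\bar v(y)$ elsewhere. Then $\|u-\hat u(y)\|_y\le\min(a,b+k)$. The number $\min(a,b+k)^p-b^p$ is at most $a^p$ and at most $pa^{p-1}k$. Hence
$$\mathcal E_{cr}(\hat u,\hat u)-\mathcal E_{cr}(w,w)\le\int_{S_\ell\setminus\Omega}a^p+p\int_{\Omega^c\setminus S_\ell}a^{p-1}k .\tag{6.3}$$

A jump of length $r$ from $y\notin\Omega$ into $\Omega$ requires $y\in S_r$. Thus (3.1), together with $\|\bar u\|_*\lesssim1$ for $r>1$, gives
$$\int_{S_t\setminus\Omega}a^p\lesssim\int(t\wedge r)\,dm=\int_0^t\Theta\quad(t\le1),\qquad\int_{\Omega^c}a^p\lesssim\int_0^1\Theta.\tag{6.4}$$
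In particular, the first term in (6.3) is $\lesssim\ell$.

Only jumps with $r>\ell$ contribute to the second term. On $\Omega^c\setminus S_\ell$ we therefore have $k\le\sum_{t_j>\ell}k_j$, where
$$k_j(y)^p=\int_{r\in I_j,\ r>\ell,\ y+h\in\Omega}|D_h\bar v(y)|^p\,d\mu .$$
For $j\ge1$, the function $k_j$ vanishes off $S_{t_j}$, and (5.4) gives $\int k_j^p\lesssim\eta_jY_{t_j}$. The same integral bound holds for $j=0$, because $\|\bar v\|_{L^p(\mathbb R^d)}\lesssim\|Z\|_p$. By (6.4) and (5.2),
$$\int_{\Omega^c}a^{p-1}k_j\lesssim(t_j\eta_j)^{1/p'}(\eta_jY_{t_j})^{1/p}\lesssim\eta_jH(t_j,T_{t_j}).$$
By (5.1), the right side of (6.3) is $\lesssim H(\mathcal R,T)$. Now (6.2) and Proposition 5.1 give (6.1).

Finally, take $\hat u=\bar u$ in (6.2). Since $|\operatorname{Res}(v)|\lesssim\mathcal R\le\int_0^1\Theta$, the bound (6.4) gives $\mathcal E_{cr}(w,w)\lesssim\int_0^1\Theta$. ∎

## 7. Sharpness

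### Proof of Theorem 2

**The datum.** Let $L=1+\operatorname{diam}\Omega$. If $p\ge2$, set $g_0=0$. If $p<2$, let $g_0$ be a bounded Lipschitz function equal to $x_1$ within distance $L$ of $\Omega$. Define
$$g=g_0+(1+2\|g_0\|_\infty)\min\{1,\operatorname{dist}(\cdot,\Omega)\}.$$
Since $g$ is affine in $\Omega$ and $f=0$, we have $\bar u=g$.

Write $R=1\wedge r$. For every $r>0$ there are a set $A_r\subset\Omega_{cR}$ with $|A_r|\ge cR$ and a set of directions $W_r$ with $\sigma(W_r)\ge c$, such that
$$\operatorname{dist}(x+r\omega,\Omega)\ge cR\qquad(x\in A_r,\ \omega\in W_r).$$
They are constructed as follows.

- For $r$ below a small constant $r_1$, use a chart $\{x_d>G(x')\}$. Let $x'$ range over a fixed small ball, require $r/8<x_d-G(x')<r/4$, and take the directions with $-\omega_d-\operatorname{Lip}(G)|\omega'|\ge\frac12$.
- For $r\ge r_1$, let $x_0$ maximize the first coordinate on $\overline\Omega$. Take a fixed closed ball in $\Omega\cap B(x_0,r_1/4)$ and the directions with $\omega_1\ge\frac12$.

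It follows that
$$\int\psi(D_{r\omega}g(x))\,d\sigma\gtrsim1_{A_r}(x)\qquad(x\in\Omega).\tag{7.1}$$
Indeed, if $r>L$, then $D_hg(x)\ge1$. If $r\le L$, then $D_hg_0(x)$ is bounded and odd in $\omega$. Moreover $D_hg-D_hg_0\ge0$, and this difference is at least $c$ on $A_r\times W_r$. Strict monotonicity of $\psi$ gives (7.1).

**The test function.** Put
$$\Pi(t)=\int_0^t\Theta^{q-1},\qquad\phi=1_\Omega\,\Pi(1\wedge\delta).$$
The function $\Pi$ is concave, $|D_h\phi|\le1$, and Fubini's theorem gives $\int\Pi(1\wedge r)\,dm=\mathcal R$.

Let $\mathcal C$ be the set of pairs $(x,h)$ for which exactly one of $x,x+h$ lies in $\Omega$. We use $|S_t|\lesssim t$, the monotonicity of $\Theta$, and Poincaré's inequality when $r>1$. For each fixed $k\ge1$ they give
$$\sup_h\int|D_h\phi|^kdx\lesssim\int_0^1\Theta^{(q-1)k},\qquad\iint_{\mathcal C}|D_h\phi|^k\lesssim\int R^{1-k}\Pi(R)^k\,dm.\tag{7.2}$$
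In particular,
$$\sup_h\int|D_h\phi|^{q'}dx\lesssim\mathcal R,\qquad\iint_{\mathcal C}|D_h\phi|\lesssim\mathcal R.\tag{7.3}$$

By symmetry, (7.1) and the concavity of $\Pi$,
$$-\mathcal E(g,\phi)=\int\frac2R\int_\Omega\phi(x)\int\psi(D_hg(x))\,d\sigma\,dx\,dm\gtrsim\int\Pi(cR)\,dm\gtrsim\mathcal R .$$
Let $v=w-g$. Since $\mathcal E(w,\phi)=0$, we obtain
$$\mathcal R\lesssim\iint\big|\psi(D_hg+D_hv)-\psi(D_hg)\big|\,|D_h\phi|\,dx\,d\mu.\tag{7.4}$$

**The case $p\ge2$.** Here $D_hg=0$ for pairs inside $\Omega$, and $|D_hg|\le1$ on $\mathcal C$. The integrand in (7.4) is thus $\lesssim(|D_hv|^{p-1}+1_{\mathcal C}|D_hv|)|D_h\phi|$. By (7.3),
$$\mathcal R\lesssim n^{p-1}\mathcal R^{1/p}+n\,\mathcal R^{1/p'},\qquad n=\mathcal E(v,v)^{1/p}.$$
Hence $n^p\gtrsim\mathcal R$. Both claims follow, because $\mathcal D(v)\ge n^p$.

**The case $p<2$.** For pairs inside $\Omega$ we have $|D_hg|\ge|\omega_1|$, so
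$$\Phi_{D_hg}(D_h\phi)\le|\omega_1|^{p-2}|D_h\phi|^2.$$
On $\mathcal C$ we have $\Phi_{D_hg}(D_h\phi)\le|D_h\phi|^p\le|D_h\phi|$. By (7.3), $\iint\Phi_{D_hg}(D_h\phi)\lesssim\mathcal R$.

Lemma 2.1(b) and (7.4) give $\mathcal R\lesssim H(\mathcal D(v),\mathcal R)$. Hence $\mathcal D(v)\gtrsim\mathcal R$. ∎

### Proof of Corollary 3

For $\nu_s$ and $0<t\le1$ we have $\Theta(t)=1-s\,t^{p(1-s)}$. Thus
$$1-s\le\Theta(t)\le(1-s)\big(1+p\log(1/t)\big),\qquad \mathcal R\asymp(1-s)^q .$$
Since $q/q'=\min\{1,\frac1{p-1}\}$, Theorem 1 gives the upper bounds. Theorem 2 gives the lower bound for $p\ge2$.

Let $p<2$, and use the datum and test function above. Then $\mathcal D(v)\lesssim\mathcal R\asymp(1-s)^2$ by Theorem 1. We have $dm\le p(1-s)\,dr/r$ on $(0,1)$ and $m((1,\infty))=1-s$. So (7.2) gives
$$\sup_h\|D_h\phi\|_{p'}\lesssim1-s,\qquad\iint_{\mathcal C}|D_h\phi|^p\lesssim(1-s)^{p+1}.$$

Fix $0<\epsilon<\frac12$. For pairs inside $\Omega$ with $|\omega_1|\ge\epsilon$, the integrand of (7.4) is $\lesssim\epsilon^{p-2}|D_hv||D_h\phi|$. For all other pairs use Lemma 2.1(b) and $\int_{|\omega_1|<\epsilon}|\omega_1|^{p-2}d\sigma\lesssim\epsilon^{p-1}$. We get
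$$(1-s)^2\lesssim\epsilon^{p-2}(1-s)\|v\|_{\nu_s}+(1-s)^2H\big(1,\epsilon^{p-1}+(1-s)^{p-1}\big).$$
For a fixed small $\epsilon$ and $s$ close to $1$, the last term can be absorbed. Hence $\|v\|_{\nu_s}\gtrsim1-s$. By homogeneity, the datum can be scaled so that $\Lambda=1$.

Finally, multiplying the operator by $c_s=1+O(1-s)$ replaces $f$ by $f/c_s$ in the nonlocal problem. In Section 6 this adds to $\operatorname{Res}(v)$ a term bounded by
$$C(1-s)\|v\|_{L^p(\Omega)}\lesssim(1-s)H(1,T)\lesssim H(\mathcal R,T).$$
So the upper bounds persist. The lower bounds use $f=0$ and are unaffected. ∎

## 8. Rough and varying data

Let $X_\nu$ be the space of test functions of one of the three problems, with its energy norm. Let $X$ be $W_0^{1,p}(\Omega)$ in case (D), and the mean-zero subspace of $W^{1,p}(\Omega)$ otherwise. We now allow arbitrary right-hand sides in $X_\nu'$ and $X'$. These include inhomogeneous Neumann data. The assumptions on the data in [F2] imply those of the next statement.

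**Corollary 4.** *Let $\mathcal R(\nu_n)\to0$, $F_n\in X'_{\nu_n}$ and $F\in X'$. Suppose that $\langle F_n,v_n\rangle\to\langle F,v\rangle$ along any subsequence on which $v_n$ is bounded in $X_{\nu_n}$ and converges in $L^p(\Omega)$ to $v\in X$. In case (D), let $g\in W^{1,p}(\mathbb R^d)$ and $\|g_n-g\|_{\nu_n}\to0$.*

*Then $\|w_n-\bar u\|_{\nu_n}\to0$ and $\mathcal E_{cr}(w_n,w_n)\to0$ for (D) and (N). For (N$_\Omega$), $\|w_n-u\|_{\nu_n,\Omega}\to0$.*

*Proof.* First fix a kernel with $\mathcal R\le\mathcal R_0$. Consider two sets of data of norm at most $M$ that differ by at most $\epsilon\le1$. By (4.3), their solutions $w,\tilde w$ have norm at most $C_M$. Testing both equations with $(w-g)-(\tilde w-\tilde g)$ shows that the natural distance between the solutions, taken over all pairs entering the form, is at most $C_M\epsilon$. By Lemma 2.1(d) and (4.3), the solutions differ in norm by at most $C_M\epsilon^{1/q'}$. The same holds for the local problems.

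Choose $\tilde f\in L^{p'}(\Omega)$ within $\epsilon$ of $F$ in $X'$. In case (D), also choose $\tilde g\in C_c^\infty(\mathbb R^d)$ within $\epsilon$ of $g$ in $W^{1,p}(\mathbb R^d)$.

By (4.3), $\|v_2\|_p\le\ell\|Z\|_p$ and Rellich's theorem, every sequence in the unit balls of $X_{\nu_n}$ has a subsequence converging in $L^p(\Omega)$ to some $v\in X$ with $\|v\|_X\lesssim1$. Consequently,
$$\limsup_n\|F_n-\tilde f\|_{X'_{\nu_n}}\lesssim\epsilon .$$

We also have $\|G\|_\nu\lesssim\|G\|_{W^{1,p}(\mathbb R^d)}$ for every kernel. For $G\in C_c^\infty$ we have $\mathcal E_{cr}(G,G)\le C_G\int_0^1\Theta$. By density, $\mathcal E_{cr}(G,G)\to0$ for every $G\in W^{1,p}(\mathbb R^d)$. In particular, the choice of the extension $\bar u$ is immaterial.

Apply Theorem 1 to $(\tilde f,\tilde g)$, including its bound on the cross energy in case (N). The two stability estimates show that the limit superior of the error is at most $C_{F,g}\,\epsilon^{1/q'}$. Let $\epsilon\to0$. The assertion on $\mathcal E_{cr}(w_n,w_n)$ follows from the triangle inequality. ∎

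## References

[A] *Error estimates of finite element methods for nonlocal problems using exact or approximated interaction neighborhoods*, arXiv:2409.09270.

[B] *On optimal convergence rates for parametrized variational problems with applications to nonlocal models*, arXiv:2611.09011.

[BdT] L. Bungert, F. del Teso, *Convergence rates of the fractional to the local Dirichlet problem*, arXiv:2408.03299.

[BL] J. W. Barrett, W. B. Liu, *Finite element approximation of the $p$-Laplacian*, Math. Comp. 61 (1993).

[DE] L. Diening, F. Ettwein, *Fractional estimates for non-differentiable elliptic systems with general growth*, Forum Math. 20 (2008).

[DK] L. Diening, C. Kreuzer, *Linear convergence of an adaptive finite element method for the $p$-Laplacian equation*, SIAM J. Numer. Anal. 46 (2008).

[F1] G. Foghem, *Stability of complement value problems for $p$-Lévy operators*, arXiv:2303.03776.

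[F2] G. Foghem, *Optimal stability of complement value problems for $p$-Lévy operators*, arXiv:2605.13389.

[F3] G. Foghem, *Optimal stability of Dirichlet problem for the regional fractional $p$-Laplacian*, arXiv:2608.14163.

[JSW] S. Jarohs, A. Saldaña, T. Weth, *Differentiability of the nonlocal-to-local transition in fractional Poisson problems*, arXiv:2311.18476.

[P] A. C. Ponce, *An estimate in the spirit of Poincaré's inequality*, J. Eur. Math. Soc. 6 (2004).

[S] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).

[WFT] A. Weihs, J. Fadili, M. Thorpe, *Discrete-to-continuum rates of convergence for $p$-Laplacian regularization*, arXiv:2310.12691.
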